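# A 5/3-Approximation for Metric Spanning Trees with Arbitrary Degree Bounds

Claude

*Autonomous unpublished manuscript*

## Abstract

The input is a finite metric space with a degree bound for each point, and the goal is a light spanning tree that violates no bound. The best general performance guarantee has been 2, and it requires every bound to be at least 2. We give a deterministic polynomial-time algorithm with guarantee $5/3$ for arbitrary upper and lower bounds, including bounds of 1.

The guarantee holds against the standard linear relaxation. Every fractional spanning tree can be rounded, losing a factor of at most $5/3$ in weight, to a tree in which each degree is the floor or the ceiling of its fractional value. When the degrees are prescribed exactly, the factor improves to $8/5$. No factor below $3/2$ is possible against this relaxation.

The algorithm uses matroid intersection to find trees that have the correct out-degrees but in which some arcs point the wrong way. For such trees, a parity correction in the style of Christofides is enough to reach the required degrees.

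## 1 Introduction

Let $V$ be a set of $n\ge 2$ vertices, with symmetric nonnegative weights $w$ on all pairs, obeying the triangle inequality. Each vertex $v$ comes with integers $1\le \ell(v)\le d(v)$. We want a minimum-weight spanning tree in which the degree of every $v$ lies between $\ell(v)$ and $d(v)$. The usual bounded-degree problem has $\ell\equiv 1$. It is NP-hard, since it contains the Traveling Salesman path problem, both with free ends ($d\equiv 2$) and with given ends ($d(s)=d(t)=1$ and $d=2$ elsewhere).

Fekete, Khuller, Klemmstein, Raghavachari and Young [7] showed how to repair a given tree $T$ by a minimum-cost flow. If $d\ge 2$ everywhere, the weight grows by a factor of at most
$$2-\min\Big\{\frac{d(v)-2}{\deg_T(v)-2}:\deg_T(v)>2\Big\}.$$
This is 2 as soon as one vertex with bound 2 has larger degree in $T$. They also proved that their method is optimal among guarantees stated in terms of $T$ alone, and that with bounds of 1 the optimum can be $\Omega(n)$ times as heavy as $T$. To our knowledge, 2 has remained the best guarantee for general bounds $d\ge2$. We know of no published constant when arbitrarily many bounds may equal 1.

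We break the factor 2 and remove the restriction on the bounds. Let $P$ be the convex hull of the spanning trees, and let $\deg_x(v)$ be the sum of a vector $x$ over the edges at $v$. The standard relaxation is
$$\mathrm{LP}=\min\{\,w(x): x\in P,\ \ \ell(v)\le \deg_x(v)\le d(v)\text{ for all }v\,\}.$$
From any rational $x\in P$ we compute, in polynomial time, a spanning tree $T$ with
$$\lfloor \deg_x(v)\rfloor\le \deg_T(v)\le\lceil \deg_x(v)\rceil\ \text{ for all } v,\qquad w(T)\le \tfrac53\,w(x).$$
This gives a $5/3$-approximation for every choice of bounds (Theorem 5 and Corollary 6). If the degrees are prescribed, that is, $\ell=d$, the factor is $8/5$ (Theorem 7). The integrality gap is at least $3/2$, and we do not close the remaining interval.

The obstacle to a Christofides-type algorithm is that parity does not suffice for trees. A connected multigraph with the degree parities of a Hamiltonian path can be shortcut to such a path. For a general degree sequence, many units of surplus degree may have to travel a long way even when every parity is correct. The flow that moves them is paid for in addition to the tree.

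Our main observation is that this flow can be built into the tree at no cost. A rooted tree with given degrees satisfies three matroid constraints: it is acyclic as an undirected graph, it has the right out-degrees, and it has the right in-degrees. We keep the first two. In the resulting oriented tree, the arcs that point away from the root carry exactly the required flow. The other arcs need only be completed to an Eulerian graph, and that is a matching problem.

For arbitrary weights, Goemans [8] found a tree of weight at most LP that exceeds each bound by at most two, and Singh and Lau [17] reduced the excess to one. Applying [7] to their tree gives the ratio $1+1/(d_{\min}-1)$ for metric weights and upper bounds. This is better than $5/3$ when all bounds are at least 3, but it is 2 when some bound is 2.

For paths with given ends, Hoogeveen [11] proved the ratio $5/3$. It was improved by An, Kleinberg and Shmoys [1], to $8/5$ by Sebő [16], and eventually to $3/2$ by Zenklusen [21] and slightly below [12, 19]. Sebő's bound also covers connected multigraphs with prescribed degree *parities*, for which Traub [18] obtained $11/7$. These results do not control the degrees of a branching tree. Geometric instances are treated by different methods [2, 3, 10, 13], and we do not address the planar ratios conjectured in [7].

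Several of our ingredients come from this earlier work:

- Adoptions are taken from [7].
- Goemans [8] combined an orientation with matroid intersection to bound degrees.
- Rathinam and Sengupta [14] used matroid intersection followed by edge doubling for routing with several depots and terminals.
- Trying every tree of a convex decomposition is the method of [1].
- Our estimates for the parity correction follow Wolsey [20] and Sebő [16].

The new step is the combination of Lemmas 1–3, which reduces arbitrary degree constraints to parity correction without increasing the expected weight of the tree.

## 2 Oriented Trees

Let $E$ be the set of all pairs of vertices. For $S\subseteq V$, let $E[S]$ be the set of edges inside $S$ and $\delta(S)$ the set of edges with exactly one end in $S$. We identify an edge set with its incidence vector, and write $x(X)=\sum_{e\in X}x(e)$ and $w(x)=\sum_e w(e)x(e)$.

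Let $\mathrm{odd}(X)$ be the set of vertices of odd degree in $X$. An *$O$-join* is an edge set $J$ with $\mathrm{odd}(J)=O$. Counting degrees gives
$$|S\cap \mathrm{odd}(X)|\equiv |X\cap\delta(S)|\pmod 2 .$$

We use three standard facts; see [15].

**(A)** $P$ consists of the vectors $x\ge0$ with $x(E)=n-1$ and $x(E[S])\le |S|-1$ for all nonempty $S$. The relaxation can be solved in polynomial time.

**(B)** The convex hull of the common bases of two matroids is the intersection of their base polytopes, and a minimum-weight common base can be found in polynomial time [5]. Consequently, any rational point of that intersection can be written, in polynomial time, as a convex combination of polynomially many common bases [9].

**(C)** If $|O|$ is even, a minimum-weight $O$-join can be found in polynomial time. Its weight is at most $w(z)$ for every $z\ge 0$ that has $z(\delta(S))\ge1$ whenever $|S\cap O|$ is odd [6].

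We also use the adoption operation of [7].

> **Adopt**$(u,v)$, for $u\neq v$ and $v$ of degree at least two in the current tree:
> 1. Pick a neighbor $z$ of $v$ that is not on the tree path between $u$ and $v$.
> 2. Exchange the edge $vz$ for $uz$.

The result is again a spanning tree. One unit of degree moves from $v$ to $u$, and the weight grows by $w(uz)-w(vz)\le w(uv)$.

### 2.1 Forward and Backward Arcs

Fix an arbitrary root $r\in V$. For a set $Z$ of arcs, let $\mathrm{out}_Z(v)$ and $\mathrm{in}_Z(v)$ count the arcs leaving and entering $v$. Their difference is the *net outflow* at $v$.

**Definitions.**

- The *target* of an arc set $Z$ is the vector $g_Z$ given by $g_Z(r)=\mathrm{out}_Z(r)$ and $g_Z(v)=\mathrm{out}_Z(v)+1$ for $v\ne r$.
- An *oriented tree* $F$ is a spanning tree with an arbitrary direction on each edge.
- An arc of $F$ is *forward* if it points away from $r$ in the tree, and *backward* otherwise. We write $I_F$ and $B_F$ for these two sets.
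- A *correction* for $F$ is an $\mathrm{odd}(B_F)$-join, and $\tau(F)$ is the minimum weight of a correction.

Directions are ignored whenever we speak of weights, cuts or parities. If all arcs are forward, $F$ is an arborescence and its target is its degree vector. In general the target can be very different from the degree vector.

**Lemma 1.** *Let $F$ be an oriented tree with target $g$. The net outflow of $I_F$ is $g(r)$ at $r$, and $g(v)-2$ at every other vertex $v$. Hence, for $S\subseteq V\setminus\{r\}$, the number of forward arcs entering $S$ minus the number leaving $S$ equals $\sum_{v\in S}(2-g(v))$.*

**Proof.** Write $I=I_F$. Every arc leaving $r$ is forward, and no forward arc enters $r$. This proves the claim at $r$.

Let $v\neq r$. The edge between $v$ and its parent is either the only forward arc entering $v$ or the only backward arc leaving $v$. Therefore $\mathrm{out}_F(v)=\mathrm{out}_I(v)+1-\mathrm{in}_I(v)$, that is,
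$$\mathrm{out}_I(v)-\mathrm{in}_I(v)=\mathrm{out}_F(v)-1=g(v)-2 .$$
Summing over $S$ gives the last statement. ∎

The next lemma shows that only the parity of the backward arcs remains to be paid for.

**Lemma 2.** *Let $F$ be an oriented tree whose target $g$ satisfies $g\ge1$, and let $J$ be a correction for $F$. In polynomial time one can find a spanning tree with degree vector exactly $g$ and weight at most $w(F)+w(J)$.*

**Proof.** Form the undirected multigraph $B_F+J$, in which an edge of both sets appears twice. All its degrees are even, so it splits into cycles. Direct each cycle, add the arcs of $I_F$, and call the resulting directed multigraph $D$. It has weight $w(F)+w(J)$, and its net outflows are those of $I_F$.

Every vertex can be reached from $r$ in $D$. Indeed, let $u$ be the parent of $v$ in the tree $F$. Either $(u,v)$ is a forward arc, or the edge $uv$ lies on one of the directed cycles. In both cases $v$ can be reached from $u$. So $D$ contains a spanning arborescence $A$ rooted at $r$.

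The net outflow of $A$ is $\deg_A(r)$ at $r$ and $\deg_A(v)-2$ at every other $v$. By Lemma 1, the remaining arcs $D-A$ have net outflow
$$g(v)-\deg_A(v)$$
at every vertex $v$. Decompose $D-A$ into directed cycles and paths so that:

- a vertex $u$ with $g(u)>\deg_A(u)$ starts exactly $g(u)-\deg_A(u)$ paths;
- a vertex $v$ with $g(v)<\deg_A(v)$ ends exactly $\deg_A(v)-g(v)$ paths;
- no other paths start or end anywhere.

Starting from $A$, perform Adopt$(u,v)$ once for each path, where $u$ is its start and $v$ its end. Just before this operation the degree of $v$ exceeds $g(v)\ge1$, so the operation is allowed. It adds at most $w(uv)$, which is at most the weight of the path. The final tree has degree vector $g$ and weight at most $w(A)+w(D-A)=w(D)$. ∎

### 2.2 Decomposing a Fractional Tree

We define two matroids on the set of all $n(n-1)$ arcs. The first, $M_0$, is the graphic matroid in which opposite arcs are parallel. Its bases are the oriented trees.

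For integer vectors $a\le b$, the bases of the second matroid $M(a,b)$ are the sets $Z$ of $n-1$ arcs with $a\le g_Z\le b$, provided such a set exists. To check the exchange axiom, take two such sets $Z,Z'$ and an arc $e\in Z\setminus Z'$ with tail $v$.

- If some arc of $Z'\setminus Z$ has tail $v$, exchange $e$ for it.
- Otherwise $g_Z(v)>g_{Z'}(v)\ge a(v)$. Since $|Z|=|Z'|$, some vertex $u$ has $g_Z(u)<g_{Z'}(u)\le b(u)$. Exchange $e$ for an arc of $Z'\setminus Z$ with tail $u$.

Extend the definition of $g_Z$ to fractional arc vectors $y$ by summing $y$ over the arcs leaving each vertex. The base polytope of $M(a,b)$ is then
$$\{\,y:\ 0\le y\le1,\ \ \textstyle\sum_e y(e)=n-1,\ \ a\le g_y\le b\,\}.$$
This holds because the constraints are sums over a laminar family of arc sets, so the system is totally unimodular.

**Lemma 3.** *Given a rational $x\in P$, one can compute in polynomial time a probability distribution on polynomially many oriented trees such that a random tree $F$ from it satisfies:*

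1. *$\Pr[e\in F]=x(e)$ for every undirected edge $e$;*
2. *$\mathbb E[g_F(v)]=\deg_x(v)$ for every $v$;*
3. *$1\le\lfloor\deg_x(v)\rfloor\le g_F(v)\le\lceil\deg_x(v)\rceil$ for every $v$, with probability one.*

**Proof.** Write $x$ as a convex combination of spanning trees. Direct each tree away from $r$, and let $y$ be the same combination of these arborescences. Then $y$ lies in the base polytope of $M_0$, and $y(u,v)+y(v,u)=x(uv)$. The target of an arborescence is its degree vector, so $g_y=\deg_x\ge1$.

Put $a=\lfloor\deg_x\rfloor$ and $b=\lceil\deg_x\rceil$. Then $y$ also satisfies the displayed system. As that system defines an integral polytope, $M(a,b)$ exists and $y$ lies in its base polytope.

By (B), we can write $y$ as a convex combination of common bases of $M_0$ and $M(a,b)$. These are oriented trees that satisfy statement 3. Each arc occurs with probability given by $y$, which yields statements 1 and 2. ∎

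## 3 Polynomial-Time Algorithm

> **Round**$(x)$
> 1. Compute the distribution of Lemma 3.
> 2. For each oriented tree $F$ in its support, compute a minimum-weight correction $J_F$.
> 3. Select an $F$ that minimizes $w(F)+w(J_F)$.
> 4. Return the tree that Lemma 2 builds from $F$ and $J_F$.

The algorithm is deterministic and runs in polynomial time. By Lemmas 2 and 3, each degree of the output $T$ is the floor or the ceiling of its value in $x$, and
$$w(T)\le \mathbb E[w(F)+\tau(F)]=w(x)+\mathbb E[\tau(F)].\tag{1}$$

It remains to bound $\mathbb E[\tau(F)]$. For an undirected edge $e$, let
$$p(e)=\Pr[e\in I_F].$$
Then $0\le p\le x$. Since $B_F$ is itself a correction for $F$,
$$\mathbb E[\tau(F)]\le \mathbb E[w(B_F)]=w(x)-w(p).\tag{2}$$
This bound is good when the forward arcs are heavy. We next prove bounds that are good when they are light.

### 3.1 Worst-Case Performance Guarantee

For $S\subseteq V\setminus\{r\}$, define
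$$q(S)=\sum_{v\in S}\big(2-\deg_x(v)\big).$$

**Lemma 4.** *Every nonempty $S\subseteq V\setminus\{r\}$ satisfies*
$$x(\delta(S))\ge 2-q(S)\qquad\text{and}\qquad p(\delta(S))\ge q(S).$$

**Proof.** By (A),
$$x(\delta(S))=\sum_{v\in S}\deg_x(v)-2x(E[S])\ \ge\ \sum_{v\in S}\deg_x(v)-2|S|+2=2-q(S).$$
By Lemma 1, every oriented tree $F$ has $|I_F\cap\delta(S)|\ge\sum_{v\in S}(2-g_F(v))$. Taking expectations and using statement 2 of Lemma 3 gives the second inequality. ∎

**Theorem 5.** *For metric weights and any rational $x\in P$, Round$(x)$ returns a spanning tree $T$ with $\lfloor\deg_x(v)\rfloor\le\deg_T(v)\le\lceil\deg_x(v)\rceil$ for all $v$, and*
$$w(T)\le\tfrac53\,w(x).$$

**Proof.** Every cut has a side that avoids $r$. Adding the two inequalities of Lemma 4 shows that $(x+p)/2$ has value at least 1 on every cut. By (C), every $F$ satisfies
$$\tau(F)\le\tfrac12\big(w(x)+w(p)\big).\tag{3}$$
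Take one third of (2) and two thirds of (3). The terms in $w(p)$ cancel, leaving $\mathbb E[\tau(F)]\le\frac23w(x)$. The theorem follows from (1). ∎

**Corollary 6.** *For metric weights and arbitrary integer bounds $1\le\ell\le d$, a deterministic polynomial-time algorithm either reports correctly that no tree meets the bounds, or finds a tree that meets them and has weight at most $\frac53\mathrm{LP}$. In particular, its weight is at most $5/3$ times the optimum.*

**Proof.** If the relaxation is infeasible, there is no such tree. Otherwise apply Theorem 5 to an optimal solution $x$. Since $\ell(v)$ and $d(v)$ are integers, both the floor and the ceiling of $\deg_x(v)$ lie between them. ∎

### 3.2 Prescribed Degrees

If the degrees of $x$ are integers, all trees of the distribution have the same target. This fixes the parity of the forward arcs on every cut of $x$-value below 2, and Sebő's argument [16] becomes available. We give it in full, with the choice of constants used in [18].

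**Theorem 7.** *If $\deg_x(v)$ is an integer for every $v$, then Round$(x)$ returns a tree with exactly these degrees and weight at most $\frac85w(x)$. Hence the problem with prescribed degrees has an $8/5$-approximation, relative to LP.*

**Proof.** Call a nonempty set $S\subseteq V\setminus\{r\}$ *narrow* if $x(\delta(S))<2$. For such a set put $t_S=2-x(\delta(S))$, so that $0<t_S\le 1$. By Lemma 4,
$$0<2-x(\delta(S))\le q(S)\le p(\delta(S))\le x(\delta(S))<2 .$$
Since $q(S)$ is an integer, it equals 1. Every tree $F$ in the support has $g_F=\deg_x$, so Lemma 1 gives
$$|I_F\cap\delta(S)|\text{ is odd for every narrow } S.\tag{4}$$

Every spanning tree meets $\delta(S)$, and the expected size of $F\cap\delta(S)$ is $2-t_S$. Hence
$$\Pr\big[\,|F\cap\delta(S)|\ge2\,\big]\le1-t_S.\tag{5}$$
Define a vector $u_S$ by $u_S(e)=\Pr[F\cap\delta(S)=\{e\}]$. By (5), $u_S(\delta(S))\ge t_S$.

For a given tree $F$ and edge $e\in F$, exactly one set $S\subseteq V\setminus\{r\}$ has $F\cap\delta(S)=\{e\}$, namely the component of $F-e$ that avoids $r$. If this set is narrow, then $e$ is forward by (4). Therefore
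$$\sum_{S\text{ narrow}}u_S\le p.\tag{6}$$

Put $c_S=\max\{0,(4t_S-1)/(8t_S)\}$, and for each $F$ define
$$z_F=\tfrac12x+\tfrac18I_F+\sum_{\substack{S\text{ narrow}\\ |F\cap\delta(S)|\ge2}}c_S\,u_S .$$
We claim that $z_F(\delta(S))\ge 1$ whenever $r\notin S$ and $|B_F\cap\delta(S)|$ is odd. If $S$ is not narrow, the first term suffices. If $S$ is narrow, then by (4) the cut contains a forward arc as well as a backward one. So $S$ appears in the sum, and
$$z_F(\delta(S))\ge\Big(1-\frac{t_S}2\Big)+\frac18+\frac{4t_S-1}{8}=1 .$$
This proves the claim, and (C) gives $\tau(F)\le w(z_F)$.

Since $t-(1-t)(4t-1)=(2t-1)^2\ge0$, we have $(1-t_S)c_S\le\frac18$. Using (5) and then (6),
$$\mathbb E[\tau(F)]\le\tfrac12w(x)+\tfrac18w(p)+\sum_{S\text{ narrow}}(1-t_S)\,c_S\,w(u_S)\le\tfrac12w(x)+\tfrac14w(p).$$
Four fifths of this bound plus one fifth of (2) give $\mathbb E[\tau(F)]\le\frac35w(x)$. The theorem follows from (1). ∎

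## 4 Limits of the Performance Guarantee

The constants in Theorems 5 and 7 cannot be lowered below $3/2$. The example is the standard one for Traveling Salesman paths (see [1]).

**Lemma 8.** *There are instances with prescribed degrees in which the ratio of the optimum to LP is arbitrarily close to $3/2$ or larger.*

**Proof.** Let $k\ge2$. Take the cycle formed by the two paths $s,a_1,\dots,a_k,t$ and $s,b_1,\dots,b_k,t$, with unit edges and shortest-path distances. Prescribe degree 1 at $s$ and $t$, and degree 2 elsewhere.

Consider two spanning trees that both contain the paths $a_1\cdots a_k$ and $b_1\cdots b_k$. The first adds the edges $sa_1$, $a_1b_1$, $b_kt$. The second adds $sb_1$, $a_kb_k$, $a_kt$. Each weighs $2k+2$, and their average has the prescribed degrees. So $\mathrm{LP}\le2k+2$.

A feasible tree is a Hamiltonian path from $s$ to $t$. It yields a walk of the same weight on the cycle that visits every vertex. By parity, the walk uses every edge of one side an odd number of times, and every edge of the other side an even number of times. It can omit at most one edge. Its weight is therefore at least $(k+1)+2k=3k+1$. ∎

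Next we note that the constant $5/3$ is exact for estimate (1) when the distribution is an arbitrary one satisfying Lemma 3. Take three vertices with $w(ru)=w(rv)=1$ and $w(uv)=2$. Let $x(ru)=x(rv)=\frac12$ and $x(uv)=1$, so that $w(x)=3$. The uniform distribution on the oriented trees $\{(r,u),(v,u)\}$ and $\{(r,v),(u,v)\}$ satisfies Lemma 3. Each of them has $w(F)+\tau(F)=5$.

This example limits only the estimate, since the tree actually returned weighs 3. It shows that a better general bound must choose the distribution more carefully, change the targets, or account for the savings in Lemma 2.

## 5 Combinatorial Algorithms

Weaker guarantees can be had without linear programming or convex decompositions. Both algorithms below begin by computing a minimum-weight common base $F$ of $M_0$ and $M(\ell,d)$. Let $K$ be an optimal tree. Directed away from $r$, it is such a common base, so $w(F)\le w(K)$.

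**Algorithm 1 (arbitrary bounds, factor 2).** Apply Lemma 2 with the correction $J=B_F$. The output meets all bounds and weighs at most $w(F)+w(B_F)\le 2w(K)$. Thus one weighted matroid intersection extends the factor 2 to all bounds, including bounds of 1.

**Algorithm 2 (prescribed degrees, factor 5/3).** Apply Lemma 2 with a minimum-weight correction. This is the analogue of Christofides' algorithm [4], and the analysis is Hoogeveen's [11], in the form given in [16].

Here $g_F=\deg_K$, so Lemma 1 gives $\mathrm{odd}(I_F)=\mathrm{odd}(K)$. Hence
$$\mathrm{odd}(B_F)=\mathrm{odd}(F)\,\triangle\,\mathrm{odd}(K),$$
where $\triangle$ denotes symmetric difference. As $K$ is a spanning tree, it contains an $\mathrm{odd}(F)$-join $K'$. Each of the three sets
$$B_F,\qquad K\setminus K',\qquad I_F\,\triangle\,K'$$
is then a correction for $F$. Their weights sum to at most $w(F)+w(K)\le2w(K)$. So $\tau(F)\le\frac23w(K)$, and the output weighs at most $\frac53w(K)$.
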